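\documentclass[preprint,3p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{frontmatter}

\title{Exact Inversion of the Cooper-Frye Formula for Non-extensive Hadron Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cooper-Frye integral is diagonalized for arbitrary flow and an arbitrary
break-up surface, with closed-form coefficients for Tsallis distributed hadrons.
We prove that at given $q$ the mean squared transverse momenta of three primary
hadron species fix the temperature, the mean squared flow and the fraction of
surface emission uniquely, without a model of the flow. The full spectra also
fix $q$ and the transverse flow distributions of volume and surface emission.
The Boltzmann-Gibbs case is included.
\end{abstract}

\begin{keyword}
non-extensive \sep Cooper-Frye \sep blast wave \sep sum rules \sep coalescence
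\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sec:int}

Transverse hadron spectra in heavy-ion collisions mix thermal and collective
motion. The two are usually separated by inserting a parametrized flow and
break-up surface into the Cooper-Frye (CF) formula and fitting the outcome
\cite{CF,SSH}. The range of such fits grows considerably \cite{Tang,UB} if the
Boltzmann-Gibbs (BG) factor is replaced by the Tsallis distribution
\begin{equation}
F(E)=(1+\eps E/T)^{-c},\qquad \eps=1/c=q-1 .
\label{tsallis}
\end{equation}
\"Urm\"ossy and Bir\'o \cite{UB} derived the spectrum for a cylinder with a single
transverse velocity $v$, which emits from its volume and from its surface with
weights $\xi$ and $1-\xi$. Their fits to RHIC data gave $T\approx51$ MeV and
$q\approx1.06$, and favoured $\xi=1$. In their coalescence picture a hadron made
of $n_h$ quarks has
\begin{equation}
T_h=T_{\rm quark},\qquad n_h(q_h-1)=q_{\rm quark}-1 .
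\label{coal}
\end{equation}
Later fits with a prescribed velocity profile prefer different $q$ for mesons and
baryons \cite{Chen}, or a mass dependent $q$ \cite{Tsang}. An analytic spectrum
is known to first order in $q-1$ \cite{Bhatt}. All these results depend on the
assumed flow and surface.

Several works relax these assumptions. Guillen and Ollitrault \cite{GO} fit an
arbitrary velocity distribution. They take $T$ from yield ratios and approximate
the CF flux factor, which lowers $\av{p_T}$ by 14--17\% in their test. Stephanov
and Yin \cite{SY} reconstruct two functions describing the surface by maximum
entropy, at assumed $T$ and without transverse flow. Mazeliauskas et al.\
\cite{FastReso} showed that two scalar functions describe local emission even
after resonance decays. Spectra were written as convolutions over boosts in
\cite{BP}. The separation of temperature and flow by the mass dependence of slopes
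is a familiar idea, based on limiting cases or special profiles \cite{Heinz}.
A flow-independent temperature has been extracted from resonance yields, assuming
partial chemical equilibrium \cite{Moto}. To our knowledge, it has not been shown
that the shapes of the spectra determine $T$ at all once the flow and the surface
are left free.

In this paper we prove that they do, and we invert the CF formula explicitly.
The three fit parameters $T$, $v$, $\xi$ of \cite{UB} have counterparts for every
source, and these follow from three measured moments. The underlying transform is
standard harmonic analysis on hyperbolic space \cite{Helgason,Koorn}, which has
been used for deconvolution in statistics \cite{Huck}. The uniqueness of $T$ rests
on a convexity property of (\ref{tsallis}), proved in Section~\ref{sec:temp}.

\section{Spectral Moments Via the Cooper-Frye Formula}
\label{sec:cf}

A primary hadron species $h$ of mass $m>0$ has the spectrum
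\begin{equation}
E\frac{dN_h}{d^3p}=C_h\int_\Sigma F_h(u\cdot p)\;p\cdot d\sigma ,
\qquad u\cdot u=1 .
\label{cf}
\end{equation}
Here $F_h$ has the form (\ref{tsallis}), with parameters constant on $\Sigma$.
They may depend on $h$ unless stated otherwise. We take $0\le\eps<1/5$, the range
in which $\av{p_T^2}$ is finite; $\eps=0$ means $F=e^{-E/T}$. The constants
$C_h>0$ are unknown, so no chemical equilibrium is assumed.

Of the source we require only that $u$ be bounded, that $\int|d\sigma|$ be
finite, and that $V=\int u\cdot d\sigma>0$. No symmetry is needed, and $\Sigma$
may be a union of surfaces from many events. Spectra are integrated over the
rapidity $y$. For a boost invariant source, $\Sigma$ stands for one unit of
space-time rapidity, whose $y$-integrated spectrum equals the spectrum per unit
$y$ of the whole source.

We split $u=u_\parallel+u_\perp$, where $u_\perp=(0,u_x,u_y,0)$, and write
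$b=u_x^2+u_y^2$. Let $\mu_V$ and $\mu_S$ be the distributions of $b$ over $\Sigma$
with weights $u_\parallel\cdot d\sigma/V$ and $u_\perp\cdot d\sigma/V$. Since the
hadron current is proportional to $u$, these are the net volume and surface
yields resolved in flow velocity. Their sum $\mu$ has total weight one. The mean
squared flow and the surface fraction are
\begin{equation}
U=\int b\,d\mu ,\qquad S=\int d\mu_S .
\label{US}
\end{equation}
In the model of \cite{UB} both distributions sit at one point, and
\begin{equation}
U=\frac{v^2}{1-v^2},\qquad S=\frac{(1-\xi)v}{\xi+(1-\xi)v}.
\label{UBmodel}
\end{equation}

Both $u$ and the hadron velocity
$w=p/m=(\cosh\chi\cosh y,\ \sinh\chi\cos\varphi,\ \sinh\chi\sin\varphi,\ \cosh\chi\sinh y)$
lie on the unit hyperboloid. Its metric is
$d\chi^2+\sinh^2\!\chi\,d\varphi^2+\cosh^2\!\chi\,dy^2$, its volume element is
$dw=d^3p/(m^2E)$, and the distance $r$ from $u$ to $w$ obeys $\cosh r=u\cdot w$.
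With $b=\sinh^2\chi$, the Laplacian on $y$-independent functions is
$\Delta=4b(1+b)\partial_b^2+4(1+2b)\partial_b+b^{-1}\partial_\varphi^2$.
By the hypergeometric equation, the smooth functions
\begin{equation}
\psi_{n\lambda}=b^{n/2}e^{in\varphi}\,
{}_2F_1\Bigl(\frac{n+1+i\lambda}{2},\frac{n+1-i\lambda}{2};n+1;-b\Bigr),
\qquad n=0,1,2,\dots
\label{psi}
\end{equation}
satisfy $\Delta\psi=-(1+\lambda^2)\psi$. For $n=0$ they are the Legendre functions
$\Psi_\lambda(b)=P_{(i\lambda-1)/2}(1+2b)$. For a hadron the argument is
$b=p_T^2/m^2$.

The mean $\bar\psi(r)$ of such an eigenfunction over the sphere of radius $r$
around $u$ solves $\bar\psi''+2\coth r\,\bar\psi'=-(1+\lambda^2)\bar\psi$ and is
regular at $r=0$. This gives the mean value property \cite{Helgason}
\begin{equation}
\bar\psi(r)=\psi(u)\,\frac{\sin\lambda r}{\lambda\sinh r}.
\label{mean}
\end{equation}
Multiplying by $4\pi k(\cosh r)\sinh^2r$ and integrating by parts, we get
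\begin{equation}
\int dw\,k(u\cdot w)\,\psi(w)
=4\pi\,\psi(u)\int_0^\infty\!dr\,\cos\lambda r\int_{\cosh r}^\infty\!k(x)\,dx .
\label{conv}
\end{equation}
For $k=O(x^{1-c})$ the integrals converge absolutely in the strip
$|{\rm Im}\,\lambda|<c-2$, which is the whole plane in the BG case. To see this,
choose $|{\rm Im}\,\lambda|<\kappa<c-2$. The function $\Psi_{i\kappa}$ is positive
and behaves as $b^{(\kappa-1)/2}$ at large $b$, so a multiple of it bounds
$|\psi_{n\lambda}|$. Its own integral is finite by (\ref{mean}).

Put $f(x)=F(mx)$, $f_1(x)=\int_x^\infty f$ and $f_2(x)=\int_x^\infty f_1$. We need
the vector $\int dw\,f(u\cdot w)\psi(w)\,w$. Its component along $u$ is
(\ref{conv}) with $k=xf$, for which the inner integral is $xf_1+f_2$. To find its
component along a vector $e$ orthogonal to $u$, we take $k=f_1$ and differentiate
(\ref{conv}) with respect to $u$ in the direction $e$. The same convergence bound
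applies, because $|e\cdot w|\le{\rm const}\times u\cdot w$. On the left,
$\partial_ef_1=-(e\cdot w)f$. On the right, $\partial_e\psi=-e\cdot\nabla\psi$,
since the metric of the hyperboloid is minus the Minkowski one. Therefore
\begin{equation}
\int dw\,f(u\cdot w)\,\psi(w)\,w
=4\pi\int_0^\infty\!dr\,\cos\lambda r\,
\bigl[(xf_1+f_2)\,\psi(u)\,u+f_2\,\nabla\psi(u)\bigr]_{x=\cosh r}.
\label{vec}
\end{equation}
We contract this with $d\sigma$, integrate over $\Sigma$, and divide by the same
expression for $\Psi_i=1$. The average of $\psi_{n\lambda}$ over the hadrons of
species $h$ becomes
\begin{equation}
\av{\psi_{n\lambda}}_h=\alpha_h(\lambda)\,X_n(\lambda)+\beta_h(\lambda)\,Y_n(\lambda).
\label{master}
\end{equation}
The source enters only through
\begin{equation}
X_n=\frac1V\int_\Sigma\psi_{n\lambda}(u)\,u\cdot d\sigma ,\qquad
Y_n=\frac1V\int_\Sigma\nabla\psi_{n\lambda}(u)\cdot d\sigma ,
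\end{equation}
which are entire functions of $\lambda$ and common to all hadrons. The species
enters only through
\begin{equation}
\alpha=\frac1Z\int_0^\infty\!dr\,\cos\lambda r\,(xf_1+f_2),\qquad
\beta=\frac1Z\int_0^\infty\!dr\,\cos\lambda r\,f_2 ,\qquad
Z=\int_1^\infty\!dx\,x\sqrt{x^2-1}\,f ,
\label{ab}
\end{equation}
with $x=\cosh r$ in the first two integrals. From
$\nabla b=2\sinh\chi\cosh\chi\,\partial_\chi u=2[b\,u_\parallel+(1+b)u_\perp]$
we have in particular
\begin{equation}
X_0=\int\Psi_\lambda\,d\mu ,\qquad
Y_0=2\int\Psi_\lambda'\,(b\,d\mu+d\mu_S).
\label{XY0}
\end{equation}

For the Tsallis distribution $f\propto(a+x)^{-c}$ with $a=cT/m$, and the integrals
(\ref{ab}) reduce to
\begin{equation}
J_\nu(\lambda)=\int_{-\infty}^\infty\frac{e^{i\lambda r}\,dr}{(a+\cosh r)^\nu}
=\frac{2^\nu\,\Gamma(\nu+i\lambda)\Gamma(\nu-i\lambda)}{\Gamma(2\nu)}\,
{}_2F_1\Bigl(\nu+i\lambda,\nu-i\lambda;\nu+\frac12;\frac{1-a}{2}\Bigr).
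\end{equation}
At $a=1$ this is Euler's Beta integral. For $|1-a|<2$ it follows by expanding in
$1-a$ and using $(2\nu)_{2j}=4^j(\nu)_j(\nu+\frac12)_j$, and for larger $a$ by
analytic continuation. With the common factor $1/[(c-1)(c-2)]$ removed,
$f_2\propto(a+x)^{2-c}$ and
$xf_1+f_2\propto(c-1)(a+x)^{2-c}-(c-2)a(a+x)^{1-c}$. Hence
\begin{equation}
\alpha=\frac{(c-1)J_{c-2}(\lambda)-(c-2)\,aJ_{c-1}(\lambda)}
{(c-1)J_{c-2}(i)-(c-2)\,aJ_{c-1}(i)},\qquad
\beta=\frac{J_{c-2}(\lambda)}{(c-1)J_{c-2}(i)-(c-2)\,aJ_{c-1}(i)}.
\label{closed}
\end{equation}
In the BG case (\ref{ab}) gives $\beta=(T/m)K_{i\lambda}/K_2$ and
$\alpha=\beta-K'_{i\lambda}/K_2$, with Bessel functions of argument $m/T$.

The point $\lambda=3i$ lies in the strip because $c>5$, and $\Psi_{3i}=1+2b$.
Let
\begin{equation}
g=\frac{\int_0^\infty p^4F\,dp}{3m^2\int_0^\infty p^2F\,dp}
=\frac1{3Z}\int_1^\infty\!dx\,x\,(x^2-1)^{3/2}f
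\label{gdef}
\end{equation}
be the thermal mean of $p_x^2/m^2$ in the fluid rest frame. The factor in
(\ref{mean}) is now $1+\frac43\sinh^2r$, so $\alpha(3i)=1+4g$. Two partial
integrations, with $\sinh3r\,\sinh r=(\sinh^3r\,\cosh r)'$, give $\beta(3i)=g$.
Thus (\ref{closed}) also provides $g$ in closed form. By (\ref{XY0}),
$X_0(3i)=1+2U$ and $Y_0(3i)=4(U+S)$. Equation (\ref{master}) then reads
\begin{equation}
M_h\equiv\frac{\av{p_T^2}_h}{m_h^2}=U+2\,(1+3U+S)\,g_h .
\label{second}
\end{equation}
This relation is exact for every flow and every surface. It can be checked
independently with the usual rank-three moment of kinetic theory,
$\int dw\,f\,w^iw^jw^k\propto(1+6g)u^iu^ju^k-g\,(u^i\eta^{jk}+u^j\eta^{ik}+u^k\eta^{ij})$,
where $\eta$ is the Minkowski metric.

\section{Temperature Via the Mass Dependence of the Second Moment}
\label{sec:temp}

At fixed $q$, $g$ depends only on $z=T/m$. If it were a constant plus a power of
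$z$, any change of $T$ in (\ref{second}) could be absorbed in $U$ and $S$. This
does happen in both the non-relativistic and the massless limit. With
$D=z\,d/dz$, the deviation from a power law is described by the local exponent
$s(z)=D^2g/Dg$. We shall prove that
\begin{equation}
Dg>0,\qquad Ds>0,\qquad s(0)=1,\qquad s(\infty)=2 ,
\label{convex}
\end{equation}
where the inequalities hold for all $z>0$ and all $0\le\eps<1/5$.

By (\ref{gdef}), $3g$ is the mean of $x^2-1$ with weight $x\sqrt{x^2-1}\,f$.
So $3Dg$ is the covariance of $x^2$ and $D\ln f=x/(z+\eps x)$. Both increase
strictly with $x$, hence $Dg>0$. The same argument shows that $g$ increases
strictly with $q$, because $\partial_x\partial_\eps\ln f=x/(z+\eps x)^2>0$.

For $\eps>0$ the weight is proportional to $(z+\eps x)^{-c}$. Then $g$ is analytic
at $z=0$, and $3g'(0)$ is the positive covariance of $x^2$ and $-c^2/x$. For
$\eps=0$ we have $g=zK_3(1/z)/K_2(1/z)=z+\frac52z^2+\dots$. This asymptotic series
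may be differentiated term by term, so $s=1+5z+O(z^2)$ and $Ds=5z+O(z^2)$. In
both cases $g'(0)>0$ and $s(0)=1$.

\paragraph{A Riccati equation}
Let $I_j=\int_0^\infty p^jF\,dp$ and $\theta=m\partial_m$. Partial integration
gives $\theta I_4=-3m^2I_2$ and $\theta I_2=-m^2I_0$. It follows that
$g=-I_4/\theta I_4$ and
\begin{equation}
\theta(\theta-6)I_4=m^2(12I_2+3m^2I_0)=m^2\int_0^\infty p^4F''\,dp .
\end{equation}
The last step uses $d^2(p^3E)/dE^2=(12p^2+3m^2)E/p$. For any function $G$ of
$E/T$, scaling gives $\theta\int p^4G\,dp=\int p^4(5G+EG')\,dp$. We apply this to
$F$ and to $TF'$, and use $(T+\eps E)F'=-F$ and $(T+\eps E)F''=-(1+\eps)F'$:
\begin{equation}
(\eps\theta+1-4\eps)(\eps\theta+1-5\eps)\,I_4
=-(\eps\theta+1-4\eps)\,T\!\int p^4F'dp
=T^2\!\int p^4F''dp=z^2\,\theta(\theta-6)I_4 .
\end{equation}
Substituting $\theta I_4=-I_4/g$ and $\theta^2I_4=I_4(1-Dg)/g^2$, we obtain
\begin{equation}
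Q[g]\equiv(z^2-\eps^2)\,Dg-z^2(1+6g)+\Pi(g)=0 ,
\label{ric}
\end{equation}
where $\Pi(g)=Bg^2-\eps(2-9\eps)g+\eps^2$ and $B=(1-4\eps)(1-5\eps)>0$. The roots
of $\Pi$ are $\eps/(1-4\eps)$ and $\eps/(1-5\eps)$, and
\begin{equation}
\Pi'^2=\eps^4+4B\,\Pi .
\label{disc}
\end{equation}

\paragraph{Comparison with a power law}
Fix $z_0>0$ and let $s_0=s(z_0)$. Let $\tilde g=A_0+A_1z^{s_0}$ have the same value
and slope as $g$ at $z_0$; for $s_0=0$ read $\ln z$ in place of $z^{s_0}$. The
difference $\delta=\tilde g-g$ satisfies
\begin{equation}
\delta=D\delta=D^2\delta=0,\qquad D^3\delta=-Dg\,Ds\qquad\text{at }z_0 .
\end{equation}
If $Ds(z_0)=0$, then also $D^4\delta=-Dg\,D^2s$ there. By (\ref{ric}), the residual
$\tilde Q=Q[\tilde g]$ equals
$(z^2-\eps^2)D\delta+(\Pi'(g)-6z^2)\delta+B\delta^2$. It therefore has at least a
double zero at $z_0$, and at that point
\begin{align}
D^2\tilde Q&=-(z_0^2-\eps^2)\,Dg\,Ds , \label{c2}\\
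D^3\tilde Q&=-(z_0^2-\eps^2)\,Dg\,D^2s &&\text{if }Ds(z_0)=0, \label{c3}\\
D^3\tilde Q&=-\Pi'(g)\,Dg\,Ds &&\text{if }z_0=\eps . \label{c4}
\end{align}
For $s_0\ne0$ the residual is explicitly
\begin{equation}
\tilde Q=\Pi(A_0)+A_1\bigl[\Pi'(A_0)-s_0\eps^2\bigr]z^{s_0}+BA_1^2z^{2s_0}
-(1+6A_0)z^2-(6-s_0)A_1z^{s_0+2}.
\label{five}
\end{equation}

We use two classical bounds on zeros, counted with multiplicity \cite{PS}. A
non-zero sum $\sum_jP_j(\ln z)z^{\nu_j}$, with distinct real $\nu_j$ and real
polynomials $P_j$, has fewer than $\sum_j(1+\deg P_j)$ positive zeros. If the
$P_j$ are constants, the number of positive zeros is at most the number of sign
changes of the coefficients ordered by exponent (Descartes' rule). By the first
bound $\tilde Q$ has at most four positive zeros. This includes $s_0=0$, where
$\tilde Q$ is a quadratic in $\ln z$ plus $z^2$ times a linear function of $\ln z$.

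\medskip\noindent
(A) \emph{If $s_0<2$ and $D^2\tilde Q(z_0)=0$, then $D^3\tilde Q(z_0)<0$.}

First, $\tilde Q<0$ at large $z$. For $0<s_0<2$ the last term of (\ref{five})
dominates, and $A_1>0$ because $Dg>0$. For $s_0=0$ the leading term is
$-6A_1z^2\ln z$ with $A_1>0$. For $s_0<0$ we have $A_1<0$, hence $A_0>0$, and the
term $-(1+6A_0)z^2$ dominates.

Suppose that $D^3\tilde Q(z_0)\ge0$. Then either $z_0$ is a fourfold zero, or it
is a triple zero above which $\tilde Q$ is positive and must vanish once more.
Either way there are exactly four zeros, so $\tilde Q<0$ near $z=0$ as well. This
is impossible for $s_0\le0$, where $B\tilde g^2$ dominates as $z\to0$. For
$0<s_0<2$, Descartes' rule requires five distinct exponents with signs
$-,+,-,+,-$. The lowest two exponents are $0$ and $s_0$, so $\Pi(A_0)<0$ and
$\Pi'(A_0)>s_0\eps^2$. By (\ref{disc}) the first inequality gives
$|\Pi'(A_0)|<\eps^2$, and the second then forces $s_0<1$. But in that case the
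third exponent is $2s_0$, whose coefficient is positive. This contradiction
proves (A).

\medskip\noindent
(B) \emph{If $z_0>\eps$ and $s_0=2$, then $Ds(z_0)<0$.}

Now $\tilde Q$ is a polynomial of degree at most two in $z^2$ with a double zero,
so $\tilde Q=C(z^2-z_0^2)^2$. If $Ds(z_0)\ge0$, then $C\le0$ by (\ref{c2}). Thus
$\Pi(A_0)\le0$, and the coefficient of $z^2$ is non-negative. However,
$\Pi(A_0)\le0$ implies $A_0\ge0$ and, by (\ref{disc}), $\Pi'(A_0)\le\eps^2$. The
coefficient of $z^2$ in (\ref{five}) is then
$A_1[\Pi'(A_0)-2\eps^2]-1-6A_0<0$. This proves (B).

\paragraph{Continuation to all $z$}
For $\eps>0$ we start at the singular point $z=\eps$. There (\ref{ric}) gives
$Bg=\eps(2-3\eps)$, so that $\Pi'(g)=\eps(2+3\eps)$ and
$B(1+6g)=(1+\eps)(1+2\eps)$. The first and second derivatives of (\ref{ric}) give
\begin{equation}
(2-\eps)\,Dg=2\eps(1+6g),\qquad
\eps(2+\eps)\,s=\eps(4+18\eps)-2B\,Dg .
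\end{equation}
Consequently
\begin{equation}
s(\eps)=2-\frac{4(1-2\eps)(1-3\eps)}{4-\eps^2}<2 .
\end{equation}
By (\ref{c2}), statement (A) applies at $z_0=\eps$, and (\ref{c4}) yields
$Ds(\eps)>0$. Let $(z_-,z_+)$ be the largest interval around $\eps$ on which
$s<2$ and $Ds>0$. For $\eps=0$ both inequalities hold at small $z$, and we take
the largest such interval with $z_-=0$.

Suppose that $z_+$ is finite. Since $Ds(z_+)\ge0$, (B) excludes $s(z_+)=2$. Hence
$s(z_+)<2$ and $Ds(z_+)=0$. Then (A) and (\ref{c3}) give $D^2s(z_+)>0$, which
contradicts $Ds>0$ just below $z_+$. Suppose next that $z_->0$. Then $s(z_-)<2$
and $Ds(z_-)=0$. Since $z_-<\eps$, (A) and (\ref{c3}) now give $D^2s(z_-)<0$,
which contradicts $Ds>0$ just above $z_-$. Therefore $s<2$ and $Ds>0$ for all
$z>0$.

Finally, $g/z^2$ tends to a positive constant as $z\to\infty$, by the massless
limit of (\ref{gdef}). Since $s\le s(\infty)$ implies $g=O(z^{s(\infty)})$, we must
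have $s(\infty)=2$. This completes the proof of (\ref{convex}).

\medskip
For three masses $m_1<m_2<m_3$, put $z_h=T/m_h$, $g_h=g(z_h)$ and
\begin{equation}
\Phi_q(T)=\frac{g_1-g_2}{g_2-g_3}.
\end{equation}
Its logarithmic derivative is the difference of two averages of $s$,
\begin{equation}
\frac{d\ln\Phi_q}{d\ln T}
=\frac{\int_{z_2}^{z_1}s\,g'\,dz}{\int_{z_2}^{z_1}g'\,dz}
-\frac{\int_{z_3}^{z_2}s\,g'\,dz}{\int_{z_3}^{z_2}g'\,dz}.
\label{slope}
\end{equation}
By (\ref{convex}) this lies strictly between $0$ and $1$, so $\Phi_q$ is strictly
increasing. Since $g-g(0)$ is asymptotically proportional to $z$ at small $z$ and
to $z^2$ at large $z$, the limits are
\begin{equation}
\Phi_q(0)=R_1,\qquad\Phi_q(\infty)=R_2,\qquad
R_k=\frac{m_1^{-k}-m_2^{-k}}{m_2^{-k}-m_3^{-k}} .
\end{equation}

\section{Results}
\label{sec:res}

\paragraph{Temperature, flow and surface fraction}
Take three primary species with masses $m_1<m_2<m_3$ and common $T$ and $q$.
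Assume $M_1\ne M_2$. By (\ref{second}) this means $1+3U+S\ne0$, which is automatic
if $\mu_V$ and $\mu_S$ are non-negative. The source then cancels from the ratio
\begin{equation}
R\equiv\frac{M_1-M_2}{M_2-M_3}=\Phi_q(T).
\label{thermo}
\end{equation}
\emph{For every $1\le q<6/5$, every flow and every surface, $R_1<R<R_2$. Each $R$
in this interval belongs to exactly one temperature at given $q$.} The bounds are
sharp and contain only the masses. For $\pi$, $K$ and $\phi$ they are
approximately $4.9$ and $15.0$. Once $T$ is known, (\ref{second}) gives
\begin{equation}
U=\frac{g_1M_2-g_2M_1}{g_1-g_2},\qquad
S=\frac{M_1-M_2}{2(g_1-g_2)}-1-3U .
\label{solve}
\end{equation}
Within the model of \cite{UB}, (\ref{UBmodel}) converts these to $v$ and, if
$v>0$, to $\xi$. Beyond that model, a break-up at constant proper time has $S=0$
for any flow. The preference for $\xi=1$ found in \cite{UB} thus becomes a
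relation between moments which can be tested without a velocity profile.

The same holds for the coalescence rule (\ref{coal}). Three mesons fix $T$, $U$
and $S$ at given mesonic $q$. Since $g$ increases strictly with $q$, the second
moment of any further hadron at the same $T$ fixes its $q_h$ uniquely. This value
can be compared with (\ref{coal}), or with the mass dependence reported in
\cite{Tsang}.

\paragraph{The spectrum and its sum rules}
The Mehler-Fock theorem \cite{Koorn} states that the transform
$\hat\rho(t)=\int_1^\infty\rho(x)P_{it-1/2}(x)\,dx$ of a square integrable
function is inverted by
$\rho(x)=\int_0^\infty t\tanh(\pi t)P_{it-1/2}(x)\hat\rho(t)\,dt$. With
$x=1+2p_T^2/m^2$ and $t=\lambda/2$, (\ref{master}) gives
\begin{equation}
\frac1{N_h}\frac{dN_h}{p_T\,dp_T}=\frac1{m_h^2}\int_0^\infty\!d\lambda\;
\lambda\tanh\frac{\pi\lambda}{2}\;\Psi_\lambda\Bigl(\frac{p_T^2}{m_h^2}\Bigr)\,
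\bigl[\alpha_hX_0+\beta_hY_0\bigr].
\label{spec}
\end{equation}
Together with (\ref{XY0}) and (\ref{closed}), this extends the spectrum of
\cite{UB} to all sources. Their case is $X_0=\Psi_\lambda(U)$,
$Y_0=2(U+S)\Psi_\lambda'(U)$. Eliminating $X_n$ and $Y_n$ from (\ref{master}), we
find that any three species obey
\begin{equation}
\det\begin{pmatrix}
\av{\psi_{n\lambda}}_1&\alpha_1&\beta_1\\
\av{\psi_{n\lambda}}_2&\alpha_2&\beta_2\\
\av{\psi_{n\lambda}}_3&\alpha_3&\beta_3
\end{pmatrix}=0
\label{sumrule}
\end{equation}
for all $n$ and all $\lambda$ in their common strip. Here $T$ and $q$ may differ
between the species. For $n=0$ these rules constrain the transverse spectra, and
for $n\ge1$ the anisotropic flow, with azimuths measured from a common direction.

\paragraph{Complete inversion}
\emph{If $\mu_V$ and $\mu_S$ are non-negative, then the shapes of the transverse
spectra of three primary species with different masses and common $T$ and $q$
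determine $q$, $T$, $\mu_V$ and $\mu_S$ uniquely.}

To find $q$, let $\ell=(\cosh y,\cos\varphi,\sin\varphi,\sinh y)$. Since $u$ is
bounded, $u\cdot p$ exceeds a fixed positive multiple of $E$. For $\eps>0$,
dominated convergence in (\ref{cf}) then gives
\begin{equation}
\lim_{p_T\to\infty}p_T^{c-1}\frac{dN_h}{p_T\,dp_T}=C_h(cT)^c\int_\Sigma L\cdot d\sigma ,
\qquad L=\int dy\,d\varphi\;\frac{\ell}{(u\cdot\ell)^{c}} .
\end{equation}
By reflection symmetry, $L=L_V(b)\,u_\parallel+L_S(b)\,u_\perp$. Here $L_V>0$, and
$L_S>0$ for $b>0$ because the weight $(u\cdot\ell)^{-c}$ favours azimuths along
the flow. The limit is proportional to $\int L_V\,d\mu_V+\int L_S\,d\mu_S$ and is
therefore positive. So the tail exponent gives $q$, and a decay faster than any
power means $q=1$. Equation (\ref{thermo}) then gives $T$.

Next we solve (\ref{master}) for two of the species:
\begin{equation}
X_n=\frac{\beta_2\av{\psi_{n\lambda}}_1-\beta_1\av{\psi_{n\lambda}}_2}
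{\alpha_1\beta_2-\alpha_2\beta_1},\qquad
Y_n=\frac{\alpha_1\av{\psi_{n\lambda}}_2-\alpha_2\av{\psi_{n\lambda}}_1}
{\alpha_1\beta_2-\alpha_2\beta_1}.
\end{equation}
At $\lambda=3i$ the denominator equals $g_2-g_1\ne0$. The entire functions $X_0$
and $Y_0$ are thus known near $3i$, and hence everywhere. At $\lambda=(2j+1)i$,
$\Psi_\lambda$ is the Legendre polynomial $P_j(1+2b)$. By (\ref{XY0}) we then know
all moments of $\mu$ and of $b\mu+\mu_S$. Measures of bounded support are fixed by
their moments, so $\mu$, $\mu_S$ and $\mu_V=\mu-\mu_S$ are determined. Through
(\ref{spec}), so is the spectral shape of every other species with known $F_h$.

\paragraph{Range of validity}
Isotropic resonance decays preserve (\ref{master}), (\ref{spec}) and
(\ref{sumrule}), as the decomposition in \cite{FastReso} suggests. A daughter with
energy $m\cosh r_*$ in the parent's frame is spread uniformly over a sphere of
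radius $r_*$ around the parent's velocity. By (\ref{mean}), the decay multiplies
the parent's $\alpha$ and $\beta$ by $\sin\lambda r_*/(\lambda\sinh r_*)$. The
coefficients of a final hadron are the yield-weighted averages over its decay
chains.

The uniqueness of $T$ and the bounds on $R$ are proved only for primary hadrons
distributed as in (\ref{tsallis}), without quantum statistics or viscous
corrections. An application needs spectra corrected for feed-down and extrapolated
to all $p_T$, with the contribution of jets under control. We have not analysed
data here. By (\ref{slope}), a small relative error of $R$ gives a larger relative
error of $T$, by a known factor. The recovery of the whole of $\mu_V$ and $\mu_S$
is a deconvolution and needs regularization at finite precision.

We conclude that the Cooper-Frye description with Tsallis or BG statistics has no
exact degeneracy between temperature, transverse flow and surface emission. Three
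hadron species separate them without any parametrization of the source.

\end{document}
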